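# Quantitative Thomas–Yau uniqueness by sliding paraboloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang Li proved that two homologous Lagrangians with small Lagrangian angles and nonzero $HF^0$ are close in the Hausdorff, flat and varifold metrics, with constants independent of the regularity of one of them. We give a shorter and more elementary proof. A Floer intersection of degree zero behaves like a point where a paraboloid touches a function from below, so the Alexandrov–Bakelman–Pucci argument applies. One use of the arithmetic–geometric mean inequality then replaces Almgren's optimal isoperimetric inequality, the sharp monotonicity inequality and the tilt-excess estimate. The exponents also improve.

## 1. The theorem and what is new

Let $(X,\omega,J)$ be a compact Kähler manifold of complex dimension $n$ with a nowhere vanishing holomorphic volume form $\Omega$. Define $\rho$ by $\omega^n/n!=e^{2\rho}\,i^{n^2}2^{-n}\,\Omega\wedge\overline\Omega$. Our Lagrangians are closed, smooth, embedded and oriented, and they carry a real angle function $\theta_L$ with $\Omega|_L=e^{-\rho}e^{i\theta_L}d\mathrm{vol}_L$.

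At a transverse intersection $q$ of $L_1$ and $L_2$, choose unitary coordinates with $T_qL_1=\mathbb R^n$ and $T_qL_2=(e^{i\alpha_1},\dots,e^{i\alpha_n})\mathbb R^n$, where $0<\alpha_j<\pi$. The Floer degree is
$$\mu_{L_1,L_2}(q)=\frac1\pi\Big(\sum_j\alpha_j+\theta_{L_1}(q)-\theta_{L_2}(q)\Big).\tag{1}$$

The *flat distance* $\mathcal F(L,L')$ is the infimum of $\mathrm{Mass}(T)+\mathrm{Mass}(T')$ over integral currents with $L'-L=\partial T+T'$. For a function $\phi$ on the Grassmann bundle of $n$-planes, write $\int_L\phi=\int_L\phi(x,T_xL)\,d\mathrm{vol}$. The *F-metric* $\mathbf F(L,L')$ is the supremum of $|\int_L\phi-\int_{L'}\phi|$ over $1$-Lipschitz $\phi$ with $|\phi|\le1$.

A *$C^2$ bound* for $L$ is a number $\Lambda$ such that, in the normal coordinate ball of radius $1/\Lambda$ about any $p\in L$, the submanifold $L$ is a single graph over $T_pL$ of $C^2$ norm at most $\Lambda$. Throughout, $c$ and $C$ are positive constants that depend only on $X$, $\epsilon_0$ and a $C^2$ bound for $L$. The same goes for $O(\cdot)$ and "small".

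**Theorem.** *Let $L,L'$ be Lagrangians with unobstructed brane structures, with $L$ connected and $[L]=[L']\in H_n(X,\mathbb Q)$. Assume $HF^0(L,L')\ne0$ or $HF^0(L',L)\neq0$. Let $\epsilon_0>0$, and suppose that for some small $\epsilon>0$,*
$$|\theta_L|\le\epsilon,\qquad|\theta_{L'}|\le\frac\pi2-\epsilon_0,\qquad\mathrm{Vol}\{|\theta_{L'}|>\epsilon\}\le\epsilon^n.$$
*Then*
$$\sup_{p\in L}\mathrm{dist}(p,L')\le C\epsilon^{\frac1{n+1}},\qquad\sup_{q\in L'}\mathrm{dist}(q,L)\le C\epsilon^{\frac1{n(n+2)}},$$
$$\mathcal F(L,L')\le C\epsilon^{\frac{n+1}{n(n+2)}},\qquad\mathbf F(L,L')\le C\epsilon^{\frac1{n+2}}.$$

### Previous results

The uniqueness theorem for special Lagrangians is due to Thomas and Yau [12]; see also [7, 8]. The quantitative theorem is due to Li [9], whose proof is the only one we know of. The exponents of $\epsilon$ compare as follows.

| | $\sup_L\mathrm{dist}(\cdot,L')$ | $\sup_{L'}\mathrm{dist}(\cdot,L)$ | $\mathcal F$ | $\mathbf F$ |
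|---|---|---|---|---|
| Li [9] | $\frac1{2n}$ | $\frac1{4n^2}$ | $\frac{n+1}{4n^2}$ | $\frac1{8n}$ |
| This paper | $\frac1{n+1}$ | $\frac1{n(n+2)}$ | $\frac{n+1}{n(n+2)}$ | $\frac1{n+2}$ |

Ours are strictly larger, except that the first exponents agree when $n=1$.

We have made two conventions of [9] explicit. First, $L$ is connected. Li notes that his argument needs this, and unions of parallel flat tori show that it is necessary. Second, the exceptional set is printed in the arXiv version as $\{\theta_{L'}>\epsilon\}$. The proof there uses $\cos\theta_{L'}\ge\cos\epsilon$ off this set, so the absolute value is meant. When $HF^0(L,L')\ne0$, our proof needs only the one-sided bound.

### The simplification

Li's proof has five steps.

1. A Poisson equation with concentrated right-hand side gives a deformation of $L$. With Floer theory and an averaging argument, this shows that $L'$ passes near each point of $L$.
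2. Almgren's optimal isoperimetric inequality [1] gives a lower bound, with sharp constant, for the volume of $L'$ in balls.
3. Integrating this bound over $L$ shows that most of $L'$ is near $L$.
4. A non-sharp volume bound then gives the Hausdorff and flat estimates.
5. Multiplicity and tilt-excess estimates for the projection $L'\to L$ give the F-metric estimate.

That proof uses only the *position* of a degree zero intersection. We also use the *tangent plane* of $L'$ there, which (1) controls.

For each $y\in L$ we deform $L$ by an explicit function which near $y$ is a paraboloid with vertex $y$. For most $y$, Floer theory gives a contact point on the paraboloid. The map from contact points to vertices has Jacobian at most $1+o(1)$, by the arithmetic–geometric mean inequality. So the contact points have almost the full volume of $L$, and their tangent planes are already close to those of $L$. This computation (Lemma 5) replaces steps 2, 3 and 5, and no Poisson equation has to be solved.

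From [9] we keep the idea of raising the angle of $L$ outside a small ball, the use of Arnold's averaging [2], and step 4, whose volume bound goes back to Neves [10]. All of these are proved below. The paraboloid method comes from elliptic equations, in the form due to Cabré [3] and Savin [11]. In other settings, Viterbo [13] related the Alexandrov–Bakelman–Pucci inequality to symplectic geometry, and Çineli, Ginzburg and Gürel [4] bounded Lagrangian volume from below using Floer intersections with a family of Lagrangians.

## 2. Floer intersections are contact points

If $HF^0(L,L')\neq0$, Hamiltonian invariance of Floer cohomology [5] gives:

> $(*)$ Every Hamiltonian deformation $\Gamma$ of $L$ that is transverse to $L'$ meets $L'$ at a point with $\mu_{\Gamma,L'}=0$.

If instead $HF^0(L',L)\neq0$, replace $(\omega,J,\Omega)$ by $(-\omega,-J,\overline\Omega)$. This keeps the metric, changes the sign of each angle function, and turns $\mu_{L',\Gamma}$ into $\mu_{\Gamma,L'}$. So we may assume $(*)$. No other Floer theory is used.

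**The chart.** We identify a neighbourhood of $L$ with $\{(x,\xi)\in T^*L:|\xi|<c\}$ by a Weinstein chart. We may assume that $L$ is fixed as an abstract manifold, and that the chart and its inverse are bounded in $C^2$.

For a single $L$ this is clear. For uniformity in $\Lambda$, it suffices to bound the constants along a subsequence of any sequence $L_j$ with $C^2$ bound $\Lambda$ and $\epsilon_j\to0$. A subsequence converges in $C^1$ to an embedded $C^{1,1}$ special Lagrangian $M$, which is smooth by elliptic regularity. In a fixed Weinstein chart of $M$, the $L_j$ are graphs of closed one-forms that tend to zero and are bounded in $C^2$. Translating the fibres by these forms gives the required charts.

The induced metric on $L$ is thus uniformly equivalent to a fixed metric and bounded in $C^1$. Its curvature is bounded by the Gauss equation, so its injectivity radius is at least $c$ by Cheeger's lemma. We use this metric to identify $T^*L$ with $TL$ and to define $\nabla$ and $\Delta$.

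**Planes near $L$.** Let $q=(x,\xi)$, and let $S$ be a small symmetric endomorphism of $T_xL$. Write $P(q,S)$ for the tangent plane at $q$ to the graph of a one-form with value $\xi$ and covariant derivative $S$ at $x$. The map $S\mapsto P(q,S)$ is a uniformly bi-Lipschitz chart for the Lagrangian planes near $P(q,0)$. Identifying $T_qX$ with $T_xX=T_xL\otimes\mathbb C$ by parallel transport, we have
$$\mathrm{dist}\big(P(q,S),\,e^{iS}T_xL\big)\le C(|\xi|+|S|^2).\tag{2}$$
Indeed, replacing $\xi$ by $0$ costs $O(|\xi|)$. Since the chart is symplectic for $dx\wedge d\xi$, its differential at $\xi=0$ is $(w,w')\mapsto w+Gw'+iw'$ for a bounded endomorphism $G$ of $T_xL$. So the plane there is $\big(I+iS(I+GS)^{-1}\big)T_xL$, which gives (2).

For a $C^2$-small smooth function $h$ on $L$, the graph $\Gamma_h$ of $dh$ is a Hamiltonian deformation of $L$. By (2), there is a constant $K$ with
$$|\theta_{\Gamma_h}-\theta_L-\Delta h|\le K\big(|dh|+|\nabla^2h|^2\big).\tag{3}$$

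**Parameters.** Let $\delta>0$ be small, and assume
$$6\epsilon\le s:=\kappa\,\delta^{n+1},$$
where the constant $\kappa\in(0,1]$ will be fixed in Lemma 2. In particular $\epsilon\le s\le\delta^2$. The *bad set* $E=\{\theta_{L'}\ge2\epsilon\}\subset L'$ is compact, and $\mathrm{Vol}(E)\le\epsilon^n$.

**Lemma 1.** *Let $h$ be smooth, with $dh=O(\delta^2)$, $\nabla^2h=O(\delta)$ and $\Gamma_h\cap E=\emptyset$. Then there is a point $q=(x,dh(x))\in L'$ at which $\theta_{\Gamma_h}<2\epsilon$ and $T_qL'=P(q,S)$, where*
$$S\ge\nabla^2h(x)-C\delta^2I,\qquad\operatorname{tr}S\le C\delta^2.$$

*Proof.* By $(*)$ and (1), there are $q\in\Gamma_h\cap L'$ and a symmetric endomorphism $A\ge0$ of $T_q\Gamma_h$ with
$$T_qL'=e^{iA}T_q\Gamma_h,\qquad\operatorname{tr}A=\theta_{L'}(q)-\theta_{\Gamma_h}(q).$$
(If $\Gamma_h$ is not transverse to $L'$, approximate it smoothly by transverse Hamiltonian deformations and take a limit.)

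Since $q\notin E$, we have $\theta_{\Gamma_h}(q)\le\theta_{L'}(q)<2\epsilon$. Then (3) gives $\operatorname{tr}A+\Delta h\le C\delta^2$. As $A\ge0$, it follows that $A=O(\delta)$.

By (2), $T_q\Gamma_h=U\,T_xL$ for a unitary map $U=e^{i\nabla^2h}+O(\delta^2)$. Put $A'=U^{-1}AU$, a nonnegative symmetric endomorphism of $T_xL$. Then $T_qL'=Ue^{iA'}T_xL$ is within $O(\delta^2)$ of $e^{i(\nabla^2h+A')}T_xL$. By (2) again, $T_qL'=P(q,S)$ with $S=\nabla^2h+A'+O(\delta^2)$. ∎

## 3. Explicit barriers

Let $y\in L$, and let $r$ be the distance from $y$ in $L$. By Hessian comparison, there is a constant $R\in(0,\frac12]$ such that on $\{r\le4R\}$ the function $r^2$ is smooth and $\nabla^2(r^2/2)=I+O(r^2)$. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,2R]$ and $0$ on $[3R,\infty)$. The barrier has three terms and involves a large constant $k$.

**A paraboloid with a subharmonic tail.** Put
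$$\gamma(r)=e^{-k(r-\delta)}\chi(r),\qquad\tau(r)=\delta\min\{1,(\delta/r)^n\gamma(r)\},\qquad b_y=-\int_0^rt\,\tau(t)\,dt.$$
Then $b_y$ is $C^{1,1}$, equals $-\delta r^2/2$ for $r\le\delta$, and is constant for $r\ge3R$. Away from $r=\delta$,
$$db_y=-\tau r\,dr,\qquad\nabla^2b_y=-\tau\,\big(I+O(r^2)\big)-r\tau'\,dr\otimes dr.\tag{4}$$

**A function that is subharmonic far from $y$.** For each open disc in $L$ there is a smooth function $u\ge0$ whose critical points all lie in that disc. Indeed, since $L$ is connected, a diffeomorphism moves the critical points of a Morse function into the disc (as in [6]).

Fix a finite cover of $L$ by discs of diameter less than $R$, with one such function for each disc. Let $u$ be the function of the first disc containing $y$. Then $\|u\|_{C^2}\le C$, and $|du|\ge c$ on $\{r\ge R\}$. Put
$$f_y=(1-\chi(2r))\,e^{ku}.$$
This vanishes for $r\le R$ and equals $e^{ku}$ for $r\ge2R$.

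**A random term.** Fix an embedding $\iota:L\to\mathbb R^N$. For $v$ in the unit ball of $\mathbb R^N$, put $\ell_v=\langle v,\iota\rangle$. Scale $\iota$ so that $|\Delta\ell_v|+2K|d\ell_v|\le1$ for all such $v$.

The barrier and its graph are
$$h_{y,v}=b_y+s(f_y+\ell_v),\qquad\Gamma_{y,v}=\Gamma_{h_{y,v}}.$$

**Lemma 2.** *The constants $k$ and $\kappa$ can be chosen so that, for small $\delta$, we have $dh_{y,v}=O(\delta^2)$, $\nabla^2h_{y,v}=O(\delta)$, and $\theta_{\Gamma_{y,v}}\ge2\epsilon$ over $\{r>\delta\}$.*

*Proof.* Put $Q(h)=\Delta h-2K(|dh|+|\nabla^2h|^2)$. On $\{r>\delta\}$, let $\lambda=\delta^{n+1}r^{1-n}$. Then
$$\lambda\le\delta^2\le r^2,\qquad\tau=\lambda\gamma/r,\qquad-r\tau'=n\tau+\lambda|\gamma'|.$$
For fixed $k$, the two size bounds now follow from (4). Also by (4), with $C$ independent of $k$,
$$\Delta b_y\ge\lambda(|\gamma'|-C\gamma),\qquad|db_y|+|\nabla^2b_y|^2\le C\lambda(\gamma+\delta^2|\gamma'|^2).$$
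Since $|\gamma'|\ge k\gamma$, we can fix $k$ so large that, for small $\delta$,
$$Q(b_y)\ge\tfrac12\lambda|\gamma'|\quad\text{on }\{r>\delta\},$$
and so large that
$$\Delta f_y-2K|df_y|\ge ke^{ku}(k|du|^2-C)\ge2\quad\text{on }\{r\ge2R\}.$$
Hence
$$\begin{aligned}
Q(b_y)&\ge c\,\delta^{n+1},&\quad Q\big(s(f_y+\ell_v)\big)&\ge-Cs&&\text{on }\{\delta<r\le2R\},\\
Q(b_y)&\ge0,&\quad Q\big(s(f_y+\ell_v)\big)&\ge s-Cs^2&&\text{on }\{r\ge2R\}.
\end{aligned}$$
Fix $\kappa$ so small that the sum in each row is at least $s/2$. By (3), over $\{r>\delta\}$,
$$\theta_{\Gamma_{y,v}}\ge\theta_L+Q(b_y)+Q\big(s(f_y+\ell_v)\big)\ge-\epsilon+s/2\ge2\epsilon.\qquad∎$$

**Lemma 3.** *Fix $y$, and choose $v$ uniformly in the unit ball. Then $\Gamma_{y,v}$ meets $E$ with probability at most $C(\epsilon/s)^n$.*

*Proof.* Take a subset of the chart of diameter $a$, and a point $(x,\xi)$ in it. The form $dh_{y,v}$ is $C$-Lipschitz, so if $\Gamma_{y,v}$ meets the subset, then
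$$|s\,d\ell_v(x)+dh_{y,0}(x)-\xi|\le Ca.$$
The linear map $v\mapsto d\ell_v(x)$ is onto $T_x^*L$, uniformly in $x$. So this event has probability at most $C(a/s)^n$. By the definition of Hausdorff measure, $E$ is covered by sets whose diameters satisfy $\sum a_j^n\le C\epsilon^n$. Sum over these sets. ∎

## 4. The contact set

Let $C_1$ be a large constant, fixed in the proof of Lemma 4. The *contact set* $Z$ consists of the points $q=(x,\xi)\in L'$ such that $|\xi|\le C_1\delta^2$ and $T_qL'=P(q,S)$ with
$$S\ge-(\delta+C_1\delta^2)I,\qquad\operatorname{tr}S\le C_1\delta^2.\tag{5}$$
These inequalities force $S=O(\delta)$, and $Z$ is compact. Define the *vertex map*, from the chart to $L$, by
$$Y_v(x,\xi)=\exp_x\Big(\frac{\xi-s\,d\ell_v(x)}\delta\Big),$$
where $\exp$ is the exponential map of $L$.

**Lemma 4.** *If $\Gamma_{y,v}\cap E=\emptyset$, then $y\in Y_v(Z)$.*

*Proof.* We first smooth the barrier. Let $0<\sigma<\delta$. In the definition of $\tau$, replace $t\mapsto\min\{1,t\}$ by a smooth function that equals $t$ for $t\le1$, is constant for $t\ge1+\sigma$, and has derivative in $[0,1]$. This leaves $\tau$ unchanged for $r\ge\delta$. For $r\le\delta$ it gives
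$$\delta\le\tau\le\delta(1+\sigma),\qquad0\le-r\tau'\le C\delta.$$
By (4), the resulting smooth barrier $h^\sigma$ still satisfies the conclusions of Lemma 2, uniformly in $\sigma$. It also satisfies
$$\nabla^2h^\sigma\ge-(\delta+C\delta^2)I\quad\text{on }\{r\le\delta\}.$$

As $\sigma\to0$, $dh^\sigma\to dh_{y,v}$ uniformly. Since $E$ is compact, $\Gamma_{h^\sigma}$ misses $E$ once $\sigma$ is close enough to $0$, and Lemma 1 gives a point $q_\sigma$. By Lemma 2, $q_\sigma$ lies over $\{r\le\delta\}$. Lemma 1 then shows that $q_\sigma\in Z$, for a suitable constant $C_1$.

Let $(x,\xi)\in Z$ be a limit point of the $q_\sigma$. Then $r(x)\le\delta$, and $-r\nabla r=\exp_x^{-1}y$ at $x$. So
$$\xi=dh_{y,v}(x)=\delta\exp_x^{-1}y+s\,d\ell_v(x),$$
which says that $Y_v(x,\xi)=y$. ∎

**Lemma 5.** *At each $q\in Z$, the Jacobian of $Y_v|_{L'}$ is at most $1+C\delta$. Moreover, if $y=Y_v(q)$, then $(q,T_qL')$ and $(y,T_yL)$ are within $C\delta$ of each other in the Grassmann bundle.*

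*Proof.* Near $q$, the Lagrangian $L'$ is the graph of a one-form $\xi(x)$. By (2), the parametrization $x\mapsto(x,\xi(x))$ is almost tangent to $L$ at $q$, and since $\xi$ and $S$ are $O(\delta)$, its Jacobian there is $1+O(\delta)$. In this parametrization $Y_v(x)=\exp_xW(x)$, where at the point in question
$$W=O(\delta),\qquad\nabla W=S/\delta+O(\delta).$$
By the Jacobi equation, the differential of $Y_v$ is, up to parallel transport,
$$I+\nabla W+O(\delta^2)=H+O(\delta),\qquad H:=(1+C_1\delta)I+S/\delta.$$
By (5), $H\ge0$ and $\operatorname{tr}H\le n+C\delta$. So $H$ is bounded, and the arithmetic–geometric mean inequality gives
$$0\le\det H\le\Big(\frac{\operatorname{tr}H}n\Big)^n\le1+C\delta.$$
This proves the first claim.

For the second, (2) puts $(q,T_qL')$ within $C\delta$ of $(x,T_xL)$. Also $y$ is within $C\delta$ of $x$ in $L$, and $L$ has bounded second fundamental form. ∎

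## 5. Proof of the theorem

### The distance from $L$ to $L'$

Choose $\delta$ so that $s=C_2\epsilon$, where $C_2\ge6$ is so large that the probability in Lemma 3 is less than $1$. By Lemma 4, every $y\in L$ lies in $Y_v(Z)$ for some $v$. By Lemma 5,
$$\mathrm{dist}(y,L')\le C\delta\le C\epsilon^{1/(n+1)}.$$

### The F-metric

From now on take $\delta=\epsilon^{1/(n+2)}$, so that $\epsilon/s=\delta/\kappa\le1/6$.

We first bound the volume of $L'$ from above. Since $\cos\theta_{L'}\ge\sin\epsilon_0$ and $[L]=[L']$,
$$\mathrm{Vol}(L')\le C\int_{L'}\operatorname{Re}\Omega=C\int_L\operatorname{Re}\Omega\le C.$$
Off $E$ we have $-\pi/2\le\theta_{L'}\le2\epsilon$, so $\cos\theta_{L'}-\sin\theta_{L'}\ge1-C\epsilon$. Therefore
$$\begin{aligned}
\int_{L'}e^{-\rho}&\le\int_{L'}(\operatorname{Re}\Omega-\operatorname{Im}\Omega)+C\epsilon\\
&=\int_L(\operatorname{Re}\Omega-\operatorname{Im}\Omega)+C\epsilon\ \le\ \int_Le^{-\rho}+C\epsilon.
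\end{aligned}\tag{6}$$

By Lemmas 3 and 4 and Fubini's theorem, there is a single $v$ with $\mathrm{Vol}(L\setminus Y_v(Z))\le C\delta^n$. Let $\psi\ge0$ be a function on the Grassmann bundle whose supremum and Lipschitz constant are $O(1)$. The area formula for $Y_v|_Z$ and Lemma 5 give
$$\int_L\psi\ \le\ \int_{Y_v(Z)}\psi+C\delta^n\ \le\ (1+C\delta)\int_Z(\psi+C\delta)+C\delta^n\ \le\ \int_Z\psi+C\delta.\tag{7}$$

Now let $\phi$ be $1$-Lipschitz with $|\phi|\le1$. Apply (7) to $\psi=(\max e^\rho)\,e^{-\rho}\pm\phi$, enlarge $Z$ to $L'$, and use (6). The result is $\pm\big(\int_L\phi-\int_{L'}\phi\big)\le C\delta$. Hence
$$\mathbf F(L,L')\le C\delta=C\epsilon^{1/(n+2)}.$$

### The distance from $L'$ to $L$

Taking $\psi=e^{-\rho}$ in (7) and comparing with (6) gives
$$\mathrm{Vol}(L'\setminus Z)\le C\delta.\tag{8}$$
To turn this into a pointwise bound we need only a non-sharp volume estimate.

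**Lemma 6** (cf. [10]). *For $q\in L'$ and $0<t\le c$, we have $\mathrm{Vol}(L'\cap B(q,t))\ge c\,t^n$.*

*Proof.* Cover $X$ by finitely many holomorphic charts in which $\Omega=dz_1\wedge\dots\wedge dz_n$. It suffices to prove the bound for the Euclidean metric of such a chart. Let $D$ be the part of $L'$ in the closed ball of radius $t$ about $q$, and let $V(t)>0$ be its volume. For almost every $t$, $D$ is a manifold with boundary, and $|\partial D|\le V'(t)$ by the coarea formula. Since $\cos\theta_{L'}\ge\sin\epsilon_0$,
$$V(t)\le C\int_D\operatorname{Re}\Omega.$$

If $n=1$, Stokes' theorem shows that $\partial D\ne\emptyset$, so $V'\ge1$.

Let $n\ge2$. The form $\operatorname{Re}\Omega$ is a signed sum of pullbacks of the volume form of $\mathbb R^n$ under coordinate projections $p:\mathbb R^{2n}\to\mathbb R^n$. Each pullback integrates over $D$ to $\int_{\mathbb R^n}\nu$, where $\nu$ counts the preimages under $p|_D$ with signs. By Stokes' theorem, $\int\nu\,d\beta=\int_{\partial D}p^*\beta$ for every $(n-1)$-form $\beta$. So $\nu$ has total variation at most $|\partial D|$. Since $\nu$ is integer valued with compact support, the Sobolev inequality on $\mathbb R^n$ gives
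$$\int|\nu|\le\int|\nu|^{\frac n{n-1}}\le C|\partial D|^{\frac n{n-1}}.$$
Thus $V\le C(V')^{n/(n-1)}$.

In both cases the nondecreasing function $V^{1/n}$ has derivative at least $c$ almost everywhere, which proves the lemma. ∎

The set $Z$ lies within $C\delta^2$ of $L$. So if $q\in L'$ and $\mathrm{dist}(q,L)>t+C\delta^2$ with $t\le c$, then $B(q,t)$ misses $Z$. Lemma 6 and (8) then give $t^n\le C\delta$. Therefore
$$\sup_{q\in L'}\mathrm{dist}(q,L)\le C\delta^{1/n}=C\epsilon^{\frac1{n(n+2)}}.\tag{9}$$

### The flat distance

By (9), $L'$ lies in the Weinstein chart, and $|\xi|\le C\delta^{1/n}$ on $L'$. Push $[0,1]\times L'$ forward by $(t,(x,\xi))\mapsto(x,t\xi)$. This gives an integral current $T$ with $\partial T=L'-mL$, where $m$ is the degree of the projection from $L'$ to the connected manifold $L$. Since $\operatorname{Re}\Omega$ is closed and $\int_{L'}\operatorname{Re}\Omega=\int_L\operatorname{Re}\Omega>0$, we have $m=1$.

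Splitting $L'$ into $Z$ and its complement and using (8), we get
$$\mathcal F(L,L')\le\mathrm{Mass}(T)\le C\int_{L'}|\xi|\le C\big(\delta^2+\delta\cdot\delta^{1/n}\big)\le C\epsilon^{\frac{n+1}{n(n+2)}}.$$
This completes the proof of the theorem. ∎
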